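# Inclusion of NLO EW and mixed QCD-EW corrections in the MiNNLO method in Drell-Yan processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MiNLO method was recently applied to QED initial-state radiation in $pp\to Z\to\nu\bar\nu$, without QCD and at NLO accuracy. We derive a MiNNLO formula for neutral- and charged-current Drell-Yan production that includes charged leptons, weak corrections and QCD. For infrared-safe observables it reproduces the NNLO QCD, NLO EW and mixed $\mathcal O(\alpha_s\alpha)$ corrections. The construction rests on a resolution variable for which final-state radiation and initial-final interference drop out of the Sudakov form factor, with no pole approximation. We bound the remainder uniformly in the technical cutoff and in the ratio of the couplings, and show that the formula has a finite massless-lepton limit for dressed leptons. For $Z\to\nu\bar\nu$ in pure QED, the inclusive accuracy rises from NLO to NNLO. The results are analytic and at parton level.

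## 1 Introduction

Determinations of the $W$ mass and of the weak mixing angle at the LHC rely on simulated Drell-Yan (DY) events. QCD radiation controls the recoil of the boson, while photon radiation distorts its line shape. Both must be described in the same simulation.

Generators with NLO QCD and NLO electroweak (EW) accuracy are available [1,2]. In pure QCD, the MiNLO method [3] and its extension MiNNLO [4,5] reach NLO and NNLO accuracy, starting from the process with one extra parton. Separate NNLO QCD and NLO EW simulations have been combined for $WZ$ production [6]. The mixed $\mathcal O(\alpha_s\alpha)$ corrections to DY are known at fixed order [7–10]. They have also been combined with transverse-momentum resummation, in a formalism that requires massive leptons [11].

The first adaptation of MiNLO to QED is due to Belloni, Chiesa, Oleari and Re [12]. They treat initial-state radiation in $Z\to\nu\bar\nu$, with QCD switched off. Since the QED Sudakov peak is numerically out of reach, they integrate the region below a cutoff $p_T^c$ analytically. Inclusive observables are then NLO QED accurate, up to $\mathcal O(\alpha)$ power corrections in $p_T^c$. They leave open final-state radiation, the combination with QCD, and the weak corrections.

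In this work we solve these three problems at the level of the parton-level MiNLO formula, and we include the mixed corrections. The main result is eq. (4.3), whose accuracy is given by eq. (5.2).

Ref. [12] proposes to add final-state radiation by following the treatment of $t\bar t$ production [13]. That route puts lepton-mass logarithms in the Sudakov exponent and gives cutoff effects enhanced by the inverse width of the boson. We instead split the real-photon matrix element in two parts and measure a different transverse momentum in each.

Several ingredients come from earlier work. The decomposition of the amplitude into production and decay is classic [14], and the use of the resonance momentum is in the spirit of Refs. [15,16]. Ref. [17] combines QCD resummation with EW corrections through hadronic and leptonic tensors, using the pole approximation and keeping the interference as a separate remainder. The use of an untruncated total derivative is taken from Ref. [5]. What is new here is the factorization formula (3.8), which includes the interference and holds off resonance, together with the matched formula built on it and its error bound.

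Section 2 states the published results that we use. In Sec. 3 we define the resolution variable and derive its singular behavior. The MiNNLO formula is given in Sec. 4, its accuracy is established in Sec. 5, and we conclude in Sec. 6.

## 2 The transverse-momentum formalism for bare leptons

We take massless quarks and charged leptons of mass $m$. A Born channel $c$ is a quark-antiquark pair with momenta $p_{1,2}$ and charges $e_{1,2}$. The leptons have momenta $p_{3,4}$ and charges $e_{3,4}$, and the boson has charge $e_V=e_1+e_2$. We use the $G_\mu$ scheme with complex masses, so that $\alpha$ does not run.

Photon-initiated contributions are kept, with one exception. In the neutral current we omit $\gamma\gamma\to\ell^+\ell^-$ and the other graphs with an incoming photon attached to the lepton line. They form a separate gauge-invariant class, of relative order $\alpha^2$ for a photon density of order $\alpha$.

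We set $a_s=\alpha_s/2\pi$ and $a=\alpha/2\pi$, and denote by $X^{(i,j)}$ the coefficient of $a_s^ia^j$ in $X$. We also write $X_0=X^{(0,0)}$ and

$$
X_1=a_sX^{(1,0)}+aX^{(0,1)},\qquad X_2=a_s^2X^{(2,0)}+a_sa\,X^{(1,1)} .
$$

The sign $\doteq$ means equality of the terms $X_0$, $X_1$ and $X_2$. The size of the couplings and of the omitted orders is measured by

$$
\varepsilon=a_s+a,\qquad E=a_s^3+a_s^2a+a^2 .
\tag{2.1}
$$

Let $\Sigma^{\rm bare}(p_T)$ be the cross section weighted with an infrared-safe observable $O$ and restricted to lepton-pair transverse momenta below $p_T$. Our input is the formula that underlies Refs. [7–9,11], obtained by abelianizing Refs. [18,19]. Up to power corrections,

$$
\Sigma^{\rm bare}(p_T)=p_T\int_0^\infty db\,J_1(bp_T)\,W^{\rm bare}(b),
\tag{2.2}
$$

$$
W^{\rm bare}(b)\doteq\sum_c\int d\Phi_B\,\sigma_c^{(0)}H_c\,(1-aKL_b)\,e^{-S_c(\mu_b)}\Lambda_c(\mu_b)\,O(\Phi_B).
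\tag{2.3}
$$

Here $\sigma_c^{(0)}$ is the Born density, $Q$ is the mass of the pair, $\mu_b=b_0/b$ with $b_0=2e^{-\gamma_E}$, and $L_b=\log(Q^2/\mu_b^2)$. The exponent and the luminosity are

$$
S_c(\mu)=\int_{\mu^2}^{Q^2}\frac{dq^2}{q^2}\left[A(q)\log\frac{Q^2}{q^2}+B(q)\right],\qquad
\Lambda_c(\mu)=(C\otimes f)_{c_1}(x_1,\mu)\,(C\otimes f)_{c_2}(x_2,\mu),
\tag{2.4}
$$

with

$$
\begin{aligned}
A^{(1,0)}&=2C_F, & B^{(1,0)}&=-3C_F,\\
A^{(0,1)}&=e_1^2+e_2^2, & B^{(0,1)}&=-\tfrac32(e_1^2+e_2^2),\\
A^{(1,1)}&=0, & B^{(1,1)}&=C_F(e_1^2+e_2^2)\left(\pi^2-\tfrac34-12\zeta_3\right).
\end{aligned}
\tag{2.5}
$$

The second-order QCD coefficients are given in Ref. [18], and the QED and mixed collinear functions $C$ in Ref. [7]. The factor $H_c$ is evaluated with $\alpha_s(Q)$. It contains the finite virtual corrections, including the weak and the two-loop mixed ones [20], and the $b$-independent part of the soft-photon function.

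The coefficient $K$ describes soft photons at wide angles. For a soft current $\mathcal J$, the emission probability is

$$
a\,\frac{dk_T^2}{k_T^2}\,dy\,\frac{d\phi}{2\pi}\left(-\tfrac12k_T^2\mathcal J^2\right),
$$

where $y$ is the photon rapidity in the rest frame of the pair. Removing the collinear limits, which are already in $A^{(0,1)}$, defines

$$
K[\mathcal J]=\int dy\left\{\int\frac{d\phi}{2\pi}\left(-\tfrac12k_T^2\mathcal J^2\right)-2e_1^2\theta(y)-2e_2^2\theta(-y)\right\}.
\tag{2.6}
$$

For the complete current of the Born process one has [8,19]

$$
K=-\sum_je_j^2+\sum_{i=1,2}\sum_je_ie_j\log\frac{(2p_i\cdot p_j)^2}{Q^2m^2}-\frac{e_3e_4}{v}\log\frac{1+v}{1-v},
\tag{2.7}
$$

where $j$ runs over the charged leptons and $v^2=1-m^4/(p_3\cdot p_4)^2$.

## 3 The MiNNLO formalism for QCD and EW corrections

### 3.1 The resolution variable

The transverse momentum of the bare pair has two drawbacks as a MiNLO variable. First, it is not collinear safe. The MiNLO weights then do not respect the cancellation of lepton-mass logarithms beyond the matched order.

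Second, its power corrections are large near the resonance. Linear corrections from massive emitters were identified in Ref. [21], and their size can be estimated as follows. At fixed $Q$, a soft photon of energy $\omega$ radiated by the leptons shifts the argument of $\rho(s)=|s-M^2+iM\Gamma|^{-2}$ by $2Q\omega$. Keeping the leading mass logarithm, the non-singular term below a cutoff $p_T^c\ll\Gamma$ is

$$
\frac{\delta\sigma}{\sigma}\simeq\frac{2\alpha}{\pi}\log\frac{Q^2}{m^2}\int_0^{p_T^c/\sin\vartheta}\frac{d\omega}{\omega}\left[\frac{\rho(Q^2+2Q\omega)}{\rho(Q^2)}-1\right]
\simeq\frac{4\alpha}{\pi}\log\frac{Q^2}{m^2}\,\frac{p_T^c}{\Gamma\sin\vartheta}.
\tag{3.1}
$$

Here $\vartheta$ is the lepton polar angle, and the last form holds at $Q^2=M^2-M\Gamma$. For muons this is about $0.13\,p_T^c/(\Gamma\sin\vartheta)$, far above the $10^{-4}$ accuracy found in Ref. [12] for neutrinos.

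To avoid both problems, we write each amplitude with a final-state photon as

$$
\mathcal M=\mathcal M_P+\mathcal M_D .
$$

The production term $\mathcal M_P$ is the amplitude for producing the photon, the parton if present, and a stable vector boson of mass $m_{\ell\ell}$. It is multiplied by the boson propagator at virtuality $m_{\ell\ell}^2$ and by the tree-level lepton current. For the neutral current we sum over $Z$ and $\gamma^*$. The decay term is defined by $\mathcal M_D=\mathcal M-\mathcal M_P$, so no approximation is made. The definition also applies with a gluon loop.

Both terms obey the QED and QCD Ward identities. When the photon becomes collinear to a quark, $\mathcal M$ and $\mathcal M_P$ reduce to the same splitting amplitude times the same non-radiative amplitude. Hence $\mathcal M_D$ has no quark-collinear pole. By construction, $\mathcal M_P$ has no lepton-collinear pole.

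We split the squared amplitude into

$$
r_P=|\mathcal M_P|^2,\qquad r_D=|\mathcal M_D|^2+2\,{\rm Re}\,\mathcal M_P\mathcal M_D^* .
\tag{3.2}
$$

In the $r_D$ terms we call *system* the leptons together with the photon. In all other terms the system is the lepton pair. From now on, $p_T$ and $Q$ are the transverse momentum and the mass of the system. Virtual EW corrections do not need to be split.

### 3.2 The limit of small transverse momentum

Let $W(b)$ be the analogue of $W^{\rm bare}(b)$ for the new variable. The two differ only through $r_D$. Let $\boldsymbol k_T$ and $\boldsymbol\kappa_T$ be the transverse momenta of the photon and of the final-state parton, with $\boldsymbol\kappa_T=0$ if there is none. Then

$$
W-W^{\rm bare}=\left\langle\int d\sigma_D\,O\,e^{i\boldsymbol b\cdot\boldsymbol\kappa_T}\left(1-e^{i\boldsymbol b\cdot\boldsymbol k_T}\right)\right\rangle ,
\tag{3.3}
$$

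where the average is over the direction of $\boldsymbol b$. Here $d\sigma_D$ is the NLO QCD cross section built from $r_D$. The last factor removes its soft-photon singularity. We evaluate eq. (3.3) at large $b$ in three steps.

**Factorization of the QCD radiation.** For a hard photon away from the beams, $d\sigma_D$ describes color-singlet production. QCD soft and collinear factorization holds separately for $\mathcal M_P$ and $\mathcal M_D$. The integral over the parton therefore gives $e^{-S_c}\Lambda_c$ at first order in $a_s$, multiplied by the density

$$
a\left(r_D^{(0)}+a_sr_D^{(1)}\right)
$$

on the $\ell\ell\gamma$ phase space $\Phi_{B\gamma}$. Here $r_D^{(1)}$ is the finite one-loop QCD remainder, in the same scheme as $H_c$.

This form must also be checked when the photon is soft or collinear. Consider first a soft photon with momentum $k$. If the parton is a soft gluon with momentum $\kappa$, the two orderings on a quark line combine into independent emissions:

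$$
\frac{1}{p\cdot(k+\kappa)}\left[\frac1{p\cdot k}+\frac1{p\cdot\kappa}\right]=\frac1{(p\cdot k)(p\cdot\kappa)} .
$$

Suppose instead that the parton comes from a splitting collinear to the beam direction $n$. Let $t$ be the virtuality of the quark entering the hard process, and $t'$ its virtuality after the photon momentum has been removed. The photon can be attached to the incoming, outgoing or internal line, whose charges satisfy $e_{\rm in}=e_{\rm out}+e_{\rm int}$. The three graphs sum to

$$
\frac{n\cdot\epsilon}{n\cdot k}\left[-\frac{e_{\rm in}}{t'}+\frac{e_{\rm out}}{t'}+e_{\rm int}\left(\frac1{t'}-\frac1t\right)\right]=-e_{\rm int}\,\frac{n\cdot\epsilon}{n\cdot k}\,\frac1t .
\tag{3.4}
$$

This is the Born current times the unmodified collinear pole, for any value of $t'/t$. Finally, the soft-photon current receives no one-loop QCD correction [22], so $r_D^{(1)}\to H_c^{(1,0)}r_D^{(0)}$ as $k\to0$.

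Consider next a photon at a small angle $\theta_\gamma$ to a beam. For a hard photon, the expansion parameter of the QCD factorization is $\kappa_T/k_T\sim\kappa_T/(Q\theta_\gamma)$. The same parameter controls the replacement of the three directions by $n$ in eq. (3.4). Since $\mathcal M_D$ has no collinear pole, $r_D$ has angular weight $d\theta_\gamma$ rather than $d\theta_\gamma/\theta_\gamma$. The non-factorized contribution is therefore of relative size

$$
\int_0^1d\theta_\gamma\,\min\left(1,\frac{\kappa_T}{Q\theta_\gamma}\right)=\frac{\kappa_T}{Q}\left(1+\log\frac Q{\kappa_T}\right),
$$

which is a power correction. This step would fail for $r_P$, which is why the two terms in eq. (3.2) must be treated differently.

**Integration over the photon.** The factor $g=e^{-S_c}\Lambda_cO$ does not depend on the direction of $\boldsymbol b$. At leading power, eq. (3.3) thus becomes

$$
W-W^{\rm bare}\doteq a\sum_c\int d\Phi_{B\gamma}\left(r_D^{(0)}+a_sr_D^{(1)}\right)\left[1-J_0(bk_T)\right]g .
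\tag{3.5}
$$

Let $\mathcal J_P$ be the soft current of $\mathcal M_P$, and set $K_P=K[\mathcal J_P]$ and $K_D=K-K_P$. After integration over $y$ and $\phi$, $r_D^{(0)}$ tends to $\sigma_c^{(0)}K_D\,dk_T^2/k_T^2$ at small $k_T$. The identity

$$
\int_0^\infty\frac{du}{u}\left[1-J_0(u)-\theta(u-b_0)\right]=0
$$

then allows us to replace $1-J_0(bk_T)$ by $\theta(k_T-\mu_b)$, up to power corrections.

We define the hard functional

$$
\begin{aligned}
\mathcal H_c[g]={}&\int d\Phi_B\,\sigma_c^{(0)}H_c\,g+a\lim_{\delta\to0}\bigg\{\int_{k_T>\delta}d\Phi_{B\gamma}\left(r_D^{(0)}+a_sr_D^{(1)}\right)g\\
&-\int d\Phi_B\,\sigma_c^{(0)}\left(1+a_sH_c^{(1,0)}\right)K_D\log\frac{Q^2}{\delta^2}\;g\bigg\}.
\end{aligned}
\tag{3.6}
$$

The limit exists by the soft behavior just described. Equation (3.5) is the sum of this limit term and of a Born-like term proportional to $+aK_DL_b$. When eq. (2.3) is added, $-aKL_b$ is reduced to $-aK_PL_b$.

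**The remaining soft coefficient.** With $q=p_1+p_2$,

$$
\mathcal J_P=e_1u_1+e_2u_2-e_Vu_V,\qquad u_i=\frac{p_i}{p_i\cdot k},\qquad u_V=\frac{q}{q\cdot k}.
$$

Setting $\tau=\tanh y$, we have $k_T^2\,u_1\cdot u_2=2$, $k_T^2\,u_{1,2}\cdot u_V=1\pm\tau$ and $k_T^2u_V^2=1-\tau^2$. Hence

$$
-k_T^2\mathcal J_P^2=(e_1-e_2+e_V\tau)^2 .
$$

Combining $y$ with $-y$ in eq. (2.6) gives

$$
K_P=e_V^2\int_0^\infty dy\,(\tanh^2y-1)=-e_V^2 .
\tag{3.7}
$$

This agrees with the known coefficient for a stable $W$ boson [23]. We have therefore obtained

$$
W(b)\doteq\sum_c\mathcal H_c\!\left[e^{-S_c(\mu_b)+a\,e_V^2L_b}\,\Lambda_c(\mu_b)\,O\right].
\tag{3.8}
$$

The lepton mass, the lepton directions and the width now appear only in $\mathcal H_c$, which does not depend on $b$.

### 3.3 The Sudakov form factor and the luminosity

We perform the transform (2.2) by the method of Refs. [4,24], now with two couplings. The moments of the kernel follow from

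$$
\int_0^\infty du\,J_1(u)\left(\frac u{b_0}\right)^{2z}=e^{2\gamma_Ez}\frac{\Gamma(1+z)}{\Gamma(1-z)}=1-\frac23\zeta_3z^3+\mathcal O(z^5).
$$

Through second order, $W$ is a quartic polynomial in $L_b$. Its transform is therefore exactly $W-\frac23\zeta_3\,\partial^3W/\partial L_b^3$, evaluated at $\mu_b=p_T$.

Let $P=P_1+P_2+\dots$ denote the action of $d/d\log\mu^2$ on the two parton densities (PDFs), including the mixed kernels [25]. Let $\tilde B_1=B_1-ae_V^2$. The terms of degree three or more in the argument of $\mathcal H_c$ are

$$
\left[\frac18A_1^2L_b^4+\frac12A_1(\tilde B_1+P_1)L_b^3-\frac{2\pi}3\beta_0a_s^2A^{(1,0)}L_b^3\right]\Lambda_0\,O,
$$

where $\beta_0=(11C_A-4T_Fn_f)/12\pi$. After three derivatives, the term linear in $L_b$ can be absorbed in the exponent and the constant in the luminosity. The singular cumulant can thus be written as

$$
\Sigma^{\rm sing}(p_T)[O]=\sum_c\mathcal H_c\!\left[e^{-\tilde S_c(\mu)}\mathcal L_c(\mu)\,O\right],\qquad\mu=p_T .
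\tag{3.9}
$$

Here $\tilde S_c$ is given by eq. (2.4) with $B$ replaced by $\tilde B$, where $\tilde B^{(1,0)}=B^{(1,0)}$ and

$$
\begin{aligned}
\tilde B^{(0,1)}&=-\tfrac32(e_1^2+e_2^2)-e_V^2,\\
\tilde B^{(2,0)}&=B^{(2,0)}+8\zeta_3C_F^2,\\
\tilde B^{(1,1)}&=C_F(e_1^2+e_2^2)\left(\pi^2-\tfrac34-4\zeta_3\right).
\end{aligned}
\tag{3.10}
$$

The luminosity is

$$
\mathcal L_c\doteq\Lambda_c+\zeta_3\left[-2A_1(\tilde B_1+P_1)+\frac{8\pi}3\beta_0a_s^2A^{(1,0)}\right]\Lambda_0 .
\tag{3.11}
$$

For a neutral boson, $\tilde B^{(1,1)}$ agrees with the $C_F^2$ term of the QCD coefficient $\tilde B^{(2)}$ [4,12] under $C_F^2\to2C_Fe_q^2$. The usual term $2\pi\beta_0H$ is absent because we keep the coupling in $\mathcal H_c$ at the scale $Q$.

### 3.4 The Sudakov region and the truncation of the spectrum

With QCD included, the Sudakov peak is set by $\alpha_s$ and lies again at accessible scales. However, the two couplings now mix in the integral over $p_T$.

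To see this, take fixed couplings, a constant luminosity and $\tilde S=A_1L^2/2$, with $L=\log(Q^2/\mu^2)$. The NLO QED constant is recovered from the spectrum as

$$
a\mathcal L^{(0,1)}\int_0^\infty dL\,A_1L\,e^{-A_1L^2/2}
=a\mathcal L^{(0,1)}\left[\frac{a_sA^{(1,0)}}{A_1}+\frac{aA^{(0,1)}}{A_1}\right].
\tag{3.12}
$$

The first fraction is close to one and comes from $\mathcal O(a_sa)$ terms multiplying the exponential. These terms are therefore needed already for NLO EW accuracy.

The second fraction comes from $\mathcal O(a^2)$ terms. Dropping them leaves an error of order $a^2/a_s$, which is as large as the mixed correction when $\alpha\sim\alpha_s^2$. We therefore keep the derivative of eq. (3.9) untruncated. This requires no $\mathcal O(\alpha^2)$ matrix element.

## 4 Implementation of the QCD-EW MiNNLO formula

To switch off the logarithms at large $p_T$, we take $\mu$ in eq. (3.9) to be a smooth increasing function of $p_T$. It equals $p_T$ for $p_T<Q/2$ and $Q$ for $p_T>Q$. In all weights, $Q$ is frozen below a fixed value larger than $2p_T^c$.

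Let $F_k[O]$ be the $k$-th order term of the fixed-order $p_T$ spectrum, weighted with $O$. Let $\Sigma'_k[O]$ be the corresponding term of $d\Sigma^{\rm sing}/dp_T$. Both use renormalization and factorization scales equal to $\mu$. With $J=d\log\mu^2/dp_T$, and the sum over $c$ understood,

$$
\Sigma'_1=\mathcal H_0[J\,d_1O],\qquad
\Sigma'_2\doteq\mathcal H_0\big[J\,(d_2-\tilde S_1d_1)O\big]+\mathcal H_1[J\,d_1O],
\tag{4.1}
$$

where $\tilde S_1=A_1L^2/2+\tilde B_1L$ and

$$
\begin{aligned}
d_1&=(A_1L+\tilde B_1+P_1)\mathcal L_0,\\
d_2&=(A_2L+\tilde B_2+P_2)\mathcal L_0+(A_1L+\tilde B_1+P_1)\mathcal L_1-2\pi\beta_0a_s^2\mathcal L^{(1,0)} .
\end{aligned}
\tag{4.2}
$$

By Sec. 3, the differences $R_k=F_k-\Sigma'_k$ are integrable at $p_T=0$.

A resolved event has no unique Born flavor, whereas $\tilde S_c$ depends on the quark charges. We therefore weight resolved events with the pure-QCD part of the exponent, $\hat S$, which is flavor independent. The MiNNLO formula is

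$$
\boxed{\;\sigma[O]=\sigma^<[O]+\int_{p_T^c}^\infty dp_T\left\{e^{-\hat S}\Big((1+\hat S_1)F_1[O]+F_2[O]\Big)+\Delta[\bar O]\right\}\;}
\tag{4.3}
$$

with

$$
\Delta=\frac{d\Sigma^{\rm sing}}{dp_T}-e^{-\hat S}\Big((1+\hat S_1)\Sigma'_1+\Sigma'_2\Big),
\tag{4.4}
$$

$$
\sigma^<[O]=\Sigma^{\rm sing}(p_T^c)[O]+e^{-\hat S(p_T^c)}\int_0^{p_T^c}dp_T\,R_1[O].
\tag{4.5}
$$

Factors that depend on $Q$ stand inside the phase-space integrals. The derivative in eq. (4.4) is taken with the PDFs and coupling actually in use. In the last term of eq. (4.5), the PDFs and coupling are evaluated at $p_T^c$. This term involves only tree-level amplitudes.

The functional $\Delta$ acts on a system with zero transverse momentum. As in Ref. [4], we boost this system to transverse momentum $p_T$, at fixed mass and rapidity, and add a recoiling parton with any normalized distribution of its remaining variables. The average of $O$ over these events is $\bar O$. Where phase space forbids the emission, we set $\bar O=O$.

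The weights do not spoil the infrared cancellations in $F_2$:

1. An unresolved QCD emission leaves the momentum of the system unchanged.
2. For a soft photon, the two definitions of the system coincide.
3. A photon collinear to a quark is singular only in $r_P$, where the system is the lepton pair, as in the virtual term.
4. The $r_D$ term without a resolved parton has $p_T=0$ and is contained in $\mathcal H_c$.

Above the cutoff, $F_2$ can therefore be computed with ordinary NLO subtraction. It requires the known NLO QCD and EW amplitudes for lepton-pair production with a jet [26], and the NLO QCD amplitudes for production with a photon. Two-loop amplitudes enter only through $H_c$.

## 5 Validation and results

### 5.1 The accuracy of the formula

Let $\sigma_{\rm FO}[O]$ be the fixed-order result through $a_s^2$, $a$ and $a_sa$, at a hard scale $\mu_0\sim Q$. The couplings in eq. (2.1) are now taken at $\mu_0$, and $L_c=\log\big(\mu_0^2/(p_T^c)^2\big)$. We work under two standard conditions.

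**(a)** The cutoff is perturbative. That is, $\varepsilon L_c$ is bounded by a constant that keeps $\alpha_s(p_T^c)/\alpha_s(\mu_0)$ bounded. Above $p_T^c$, the PDFs and their convolutions with the kernels are bounded, and their evolution includes $P_1$ and $P_2$.

**(b)** The observable approaches its unresolved limits as a power. The remainders of Sec. 3 then obey

$$
|R_k[hO]|\le{\rm const}\;\varepsilon^k\|h\|\,w(p_T),\qquad
w(p_T)=\frac1{p_T}\left(\frac{p_T}{\mu_0}\right)^\lambda\left(1+\Big|\log\frac{\mu_0}{p_T}\Big|\right)^n ,
\tag{5.1}
$$

for some $\lambda>0$ and some $n$. Here $h(Q)$ is a weight with Lipschitz norm $\|h\|$. The action of $\mathcal H_c$ on $\bar O-O$ is likewise suppressed by $p_T^\lambda$.

Under these conditions,

$$
\boxed{\;\big|\sigma[O]-\sigma_{\rm FO}[O]\big|\le N\,(a_s^3+a_s^2a+a^2)+N\,\varepsilon^2\left(\frac{p_T^c}{\mu_0}\right)^\lambda(1+L_c)^{n'}\;}
\tag{5.2}
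$$

where $N$ and $n'$ depend neither on $p_T^c$ nor on $a/a_s$.

To derive eq. (5.2), we write $\Delta[\bar O]=\Delta[O]+\Delta[\bar O-O]$ and integrate the total derivative. Its lower endpoint cancels the first term of eq. (4.5). This gives the exact identity

$$
\begin{aligned}
\sigma[O]={}&\Sigma^{\rm sing}(\infty)[O]+\int_{p_T^c}^\infty dp_T\,e^{-\hat S}\Big((1+\hat S_1)R_1+R_2\Big)\\
&+\int_{p_T^c}^\infty dp_T\,\Delta[\bar O-O]+e^{-\hat S(p_T^c)}\int_0^{p_T^c}dp_T\,R_1 .
\end{aligned}
\tag{5.3}
$$

The fixed-order cumulant differs from the expansion of $\Sigma^{\rm sing}$ by terms that vanish as $p_T\to0$. Therefore

$$
\sigma_{\rm FO}[O]=\sum_{k=0}^2\Sigma^{\rm sing}_k(\infty)[O]+\int_0^\infty dp_T\,(R_1+R_2),
\tag{5.4}
$$

with all expansions performed at $\mu_0$.

We compare the two expressions with Taylor's theorem, holding the PDFs at $\mu_0$ fixed. We first expand through order $a$. We then expand the $a^0$ term through $a_s^2$ and the $a^1$ term through $a_s$. The remainder is bounded by $E$ times derivatives with respect to the couplings.

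By (a), each such derivative of $\alpha_s(\mu)$, of the PDFs or of the exponents grows at most polynomially in $L$. The exponentials themselves are bounded. Indeed, $A$ is positive and $|\tilde B|/A$ is bounded, so $AL+\tilde B$ can be negative only on a bounded interval of $L$. Every remainder is thus bounded by $E$ times a polynomial in $L$, independently of the cutoff.

We now consider the four terms of eq. (5.3) in turn.

1. The first contains no large logarithm. It differs from the first term of eq. (5.4) by $\mathcal O(E)$.

2. In the second, $e^{-\hat S}\big((1+\hat S_1)R_1+R_2\big)\doteq R_1+R_2$. This sum is independent of the expansion scale at the retained orders, because $F_1+F_2$ and $\Sigma'_1+\Sigma'_2$ are. By eq. (5.1), the integrand differs from that of eq. (5.4) by at most $E\,w(p_T)$ times a polynomial in $L$. Its integral is $\mathcal O(E)$ uniformly in the cutoff, since $\int_0^1dx\,x^{\lambda-1}|\log x|^j=j!/\lambda^{j+1}$.

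3. In the third, $\Delta\doteq0$ by eq. (4.4). Its kernel is therefore bounded by $E/p_T$ times a polynomial in $L$. The factor $p_T^\lambda$ from $\bar O-O$ makes this integral uniformly $\mathcal O(E)$ as well.

4. The fourth reproduces the first-order integral below the cutoff in eq. (5.4). The mismatch consists of the integral of $R_2$, and of the change of $R_1$ under the Sudakov factor and the change of scale. By eq. (5.1), both are bounded by the last term of eq. (5.2).

This establishes eq. (5.2). The NLO QCD and NLO EW coefficients are thus exact at finite cutoff. The cutoff term starts at second order, and (a) allows it to be made smaller than any power of the couplings.

The bound also applies to observables that require resolved radiation. For a hard jet it gives NLO QCD and NLO EW accuracy, and for a hard photon it gives NLO QCD accuracy.

### 5.2 The dependence on the lepton mass and on the width

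If $O$ is collinear safe with respect to the leptons, eq. (4.3) has a finite limit for $m\to0$. This holds for the whole formula, including its terms beyond the nominal accuracy.

Indeed, $\tilde S_c$, $\hat S$, $\mathcal L_c$ and $\mu$ do not depend on $m$, and $r_P$ has no lepton-collinear pole. Mass singularities can come only from $r_D$ and from the virtual EW corrections. These enter linearly, through $F_2$ and $\mathcal H_c$. In both, the virtual term is accompanied by the integral of $r_D$ over the whole photon phase space. In eq. (3.6), the region $k_T<\delta$ is supplied by the subtraction term and by the soft constant in $H_c$.

All MiNNLO weights depend on the leptons and on this photon only through their total momentum, which a collinear splitting $\ell\to\ell\gamma$ leaves unchanged. Each term is therefore a first-order QED correction to a collinear-safe observable, and its mass logarithms cancel by the Kinoshita-Lee-Nauenberg theorem [27].

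The width-enhanced term (3.1) is also absent. At $\mathcal O(\alpha)$, $r_D$ sits at $p_T=0$ and is integrated exactly in eq. (3.6). The resonant propagators in $R_1$ depend only on $Q$, so they are never expanded in $p_T$.

### 5.3 The pure QED case

For $Z\to\nu\bar\nu$ and $\alpha_s=0$ we recover the setting of Ref. [12], in which $r_D=0$ and $K=0$. We can now retain the order $a^2$, using the running $\overline{\rm MS}$ coupling and the abelianized NNLO coefficients. Sections 3.3, 4 and 5.1 apply with $a$ in the role of $a_s$, and give

$$
\sigma[O]=\sigma_{\rm NNLO\,QED}[O]+\mathcal O(a^3)+\mathcal O\!\left(a^2\,(p_T^c/Q)^\lambda L_c^{n'}\right).
\tag{5.5}
$$

Both the perturbative error and the cutoff error are one order in $\alpha$ smaller than in Ref. [12]. The formula of that paper corresponds to dropping $\Delta$, the second-order constant in $\Sigma^{\rm sing}(p_T^c)$, and the last term of eq. (4.5).

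Ref. [12] uses PDFs evolved without $P_2$, and notes that this causes a cutoff dependence. In that case eq. (4.4) gives $\Delta=-\mathcal H_0[J\,(P_2\mathcal L_0)\,O]+\mathcal O(a^3)$. Omitting $\Delta$ therefore leaves the term

$$
\mathcal H_0\!\left[\log\frac{Q^2}{(p_T^c)^2}\,(P_2\mathcal L_0)\,O\right],
\tag{5.6}
$$

which is linear in $\log p_T^c$. The totals in Table 2 of Ref. [12] are compatible with this form. They rise by $0.40$, $0.41$ and $0.38$ pb when $M_Z/p_T^c$ is doubled from $10$, $50$ and $100$, respectively. We have not evaluated the coefficient of the logarithm.

For the mass and rapidity of the $Z$ boson, our formula is free of this term even with such PDFs. In that case $\bar O=O$, so step 3 above is absent, and steps 1, 2 and 4 use only the first-order evolution. The second-order kernels remain necessary for an NLO accurate $p_T$ spectrum.

## 6 Conclusions

We have derived a MiNNLO formula for neutral- and charged-current Drell-Yan production with NNLO QCD, NLO EW and mixed QCD-EW accuracy. It extends the QED MiNLO method of Ref. [12] to final-state radiation, QCD and weak corrections. In the original QED setting it gains one perturbative order.

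The central step is to count the photon as part of the produced system in the decay and interference terms. The Sudakov form factor then depends only on the incoming quarks, and the formula is finite for massless dressed leptons. The combined formula works with a fixed $\alpha$ in the $G_\mu$ scheme and with ordinary QCD+QED parton densities.

The derivation relies on the published formula (2.3) and on standard soft and collinear power counting. It does not include the $\gamma\gamma$ class specified in Sec. 2. We have not implemented the formula numerically, so the size of the constant in eq. (5.2) remains to be determined. The formula defines weighted parton-level events, and the interface to QCD and QED showers, which would supply multiple photon emission from the leptons, is left for future work.

## References

[1] L. Barzè et al., arXiv:1202.0465; arXiv:1302.4606.

[2] A. Mück, L. Oymanns, arXiv:1612.04292; L. Flower, J. Roper, M. Schönherr, arXiv:2607.06059.

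[3] K. Hamilton, P. Nason, C. Oleari, G. Zanderighi, arXiv:1212.4504.

[4] P. F. Monni, P. Nason, E. Re, M. Wiesemann, G. Zanderighi, arXiv:1908.06987.

[5] P. F. Monni, E. Re, M. Wiesemann, arXiv:2006.04133.

[6] J. M. Lindert, D. Lombardi, M. Wiesemann, G. Zanderighi, S. Zanoli, arXiv:2208.12660.

[7] L. Cieri, D. de Florian, M. Der, J. Mazzitelli, arXiv:2005.01315.

[8] L. Buonocore, M. Grazzini, S. Kallweit, C. Savoini, F. Tramontano, arXiv:2102.12539.

[9] R. Bonciani et al., arXiv:2106.11953; T. Armadillo et al., arXiv:2412.16095.

[10] F. Buccioni et al., arXiv:2203.11237.

[11] L. Buonocore, L. Rottoli, P. Torrielli, arXiv:2404.15112.

[12] F. Belloni, M. Chiesa, C. Oleari, E. Re, Eur. Phys. J. C 86 (2026) 362, arXiv:2602.16029.

[13] J. Mazzitelli et al., arXiv:2012.14267.

[14] F. A. Berends, R. Kleiss, Z. Phys. C 27 (1985) 365.

[15] T. Ježo, P. Nason, arXiv:1509.09071.

[16] S. Dittmaier, A. Huss, C. Schwinn, arXiv:1403.3216; arXiv:1511.08016.

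[17] R. Balsach, G. Marinelli, F. J. Tackmann, arXiv:2612.11889.

[18] S. Catani, L. Cieri, D. de Florian, G. Ferrera, M. Grazzini, arXiv:1311.1654.

[19] S. Catani, M. Grazzini, A. Torre, arXiv:1408.4564.

[20] T. Armadillo, R. Bonciani, S. Devoto, N. Rana, A. Vicini, arXiv:2201.01754; arXiv:2405.00612.

[21] L. Buonocore, M. Grazzini, F. Tramontano, arXiv:1911.10166.

[22] S. Catani, M. Grazzini, hep-ph/0007142.

[23] A. Autieri, L. Cieri, G. Ferrera, G. F. R. Sborlini, arXiv:2302.05403.

[24] S. Frixione, P. Nason, G. Ridolfi, hep-ph/9809367.

[25] D. de Florian, G. F. R. Sborlini, G. Rodrigo, arXiv:1512.00612.

[26] A. Denner, S. Dittmaier, T. Kasprzik, A. Mück, arXiv:0906.1656; arXiv:1103.0914.

[27] T. Kinoshita, J. Math. Phys. 3 (1962) 650; T. D. Lee, M. Nauenberg, Phys. Rev. 133 (1964) B1549.
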